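\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lbthm}{4D Lightbulb Theorem}
\newtheorem*{mainthm}{Theorem 1}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bc}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\cs}{\mathbin{\#}}

\begin{document}

\title{Equivalent non-concordant spheres from a rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schwartz's theorem that infinitely many smooth $4$-manifolds with fundamental group $\Z_2$ contain homotopic $2$-spheres which share a dual and are equivalent, yet are not topologically concordant. One rotation of $S^2\times S^2$ supplies the spheres, the homotopy and the equivalence. A concordance is ruled out by comparing two sections of a vector bundle. The same comparison applies to Schwartz's original examples.
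\end{abstract}

\maketitle

\parskip 2pt
\setcounter{section}{-1}

\section{Introduction and Motivation}

A knot in $S^1\times S^2$ that crosses $\{\pt\}\times S^2$ just once can be untied by sweeping its strands around that sphere. Gabai \cite{gabai} carried this ``lightbulb trick'' up a dimension. Say that a smoothly embedded $2$-sphere with trivial normal bundle is a \bit{dual} of a surface in a $4$-manifold if the two meet in exactly one point, transversally.

\begin{lbthm}[Gabai]
In a smooth orientable $4$-manifold whose fundamental group has no element of order $2$, any two homotopic smoothly embedded $2$-spheres that share a dual are smoothly isotopic.
\end{lbthm}

Schwartz \cite{schwartz} discovered that the hypothesis on the fundamental group cannot be dropped. Following her, call two spheres in $X$ \bit{equivalent} if one is the image of the other under a diffeomorphism of $X$ that preserves orientation, fixes $\partial X$ pointwise, and acts trivially on $H_2(X;\Z)$. Our purpose is to give a simpler proof of her main theorem.

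\begin{mainthm}[Schwartz]
Infinitely many smooth, compact, oriented $4$-manifolds $X$ with $\pi_1(X)\cong\Z_2$ contain two smoothly embedded $2$-spheres that are homotopic, share a dual and are equivalent, but are not topologically concordant in $X\times I$. There are infinitely many closed examples, and infinitely many with boundary.
\end{mainthm}

We know of two earlier routes to this result. Schwartz builds her spheres in a handlebody and gets the equivalence from theorems of Palais and Cerf. To exclude a concordance, she makes its two lifts topologically transverse to a system of balls and computes linking numbers, with further work for the $3$-handles in the closed case. Schneiderman and Teichner \cite{st} obtain such spheres as part of a complete classification by the Freedman--Quinn invariant \cite{fq,stong}. On that route one defines a self-intersection number for $3$-manifolds in a $6$-manifold, passes from free to based homotopies, controls an indeterminacy coming from $\pi_3(X)$, and realizes a non-zero value by finger and Whitney moves. Klug and Miller \cite{km} compute the invariant from lifts to the universal cover. Cha and Kim \cite{ck} develop it in the topological category, and Cha \cite{cha} applies it to homologically trivial homeomorphisms.

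The proof below shortens both the construction and the obstruction. The lifts of our spheres are built from the graphs of $i\rho$ and $-i\rho$ for a real function $\rho$ on $S^2$, and rotating one graph to the other gives both the homotopy and the equivalence. The obstruction uses only Poincar\'e duality, line bundles and smooth transversality. The hypothetical concordance is never moved or approximated, so the topological category causes no extra work. No result from the papers above is used. (The second theorem of \cite{schwartz}, which rests on gauge theory, is a separate matter and is not treated here.)

\smallskip
\noindent{\bf Sources.} The idea of playing the two lifts of a concordance against each other is Schwartz's. The parity that we count is the one underlying the Freedman--Quinn invariant, read in the cover as in \cite{km}, and Theorem \ref{criterion} can also be extracted from \cite[\S4]{st} and \cite{ck}. The direct image bundle used in its proof is classical; see Fulton and MacPherson \cite{fm} for its characteristic classes and their relation to Evens' multiplicative transfer. To our knowledge, its use here and the description of the examples by a rotation are new.

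\section{Background}

Let $I=[-1,1]$. A \bit{concordance} between $2$-spheres $S_-,S_+\subset X$ is an embedded copy of $S^2\times I$ in $X\times I$ that meets $X\times\partial I$ exactly in its boundary, which is $S_-\times\{-1\}\cup S_+\times\{1\}$. Topological concordances are usually required to be locally flat, but we will not need this. The \bit{track} $\bigcup_t S_t\times\{t\}$ of a smooth isotopy $S_t$ is a smooth concordance.

When $\pi_1(X)\cong\Z_2$, we write $\widetilde X$ for the universal cover, and $\tau$ for the deck transformation of both $\widetilde X$ and $\widetilde X\times I$. A sphere $R\subset\widetilde X$ projects to an embedded sphere in $X$ if $R\cap\tau R=\emptyset$. Conversely, a sphere or concordance downstairs is simply-connected, so it has two disjoint lifts, which $\tau$ exchanges.

We use three textbook facts about a smooth, compact, oriented $5$-manifold $W$. See \cite[Chapter 6]{spanier} for duality and \cite[Chapters 3--5]{hirsch} for transversality. Recall also that a complex line bundle over a manifold is trivial if its first Chern class vanishes.

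\begin{enumerate}
\item[\bf(a)] A smooth, compact, oriented, neatly embedded $3$-manifold $\cR\subset W$ is the transverse zero set of a smooth section of a complex line bundle $L\to W$, with $c_1(L)$ Poincar\'e dual to $[\cR]$. (Pull the normal bundle back to a tubular neighborhood, and use its tautological section to extend it trivially over the rest of $W$.)

\item[\bf(b)] If a class in $H_3(W,\partial W;\Z)$ is carried by a closed subset $\cC$, then its Poincar\'e dual restricts to zero in $H^2(W-\cC;\Z)$. (Duality is the slant product with the Thom class of the diagonal, and $(W-\cC)\times\cC$ misses the diagonal.)

\item[\bf(c)] Suppose that a smooth section of a real rank $4$ vector bundle over $W$ vanishes transversally along a closed $1$-manifold $\gamma$, and is homotopic to a nowhere zero section through continuous sections with no zeros on $\partial W$. Then $[\gamma]=0$ in $H_1(W;\Z_2)$. (The zero set of a generic smooth approximation to the homotopy is a compact surface bounded by $\gamma$.)
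\end{enumerate}

\section{Main Examples}

Write points of $S^2\times S^2$ as $(x,z)$, where $x=(x_1,x_2,x_3)$ is a unit vector and $z\in\bc\cup\{\infty\}$. The involution
\[
\tau(x,z)=(-x,\bar z)
\]
is free and preserves orientation, so its quotient $Y$ is a closed oriented $4$-manifold with $\pi_1(Y)\cong\Z_2$. Since $\chi(Y)=2$ we have $b_2(Y)=0$, and so $H_2(Y;\Z)\cong H^2(Y;\Z)\cong\operatorname{Ext}(\Z_2,\Z)\cong\Z_2$.

Choose a smooth non-increasing function $\rho\colon[-1,1]\to[0,\infty)$ that vanishes near $1$ and has $\rho'(0)<0$. In particular $\rho(0)>0$. For $t\in I$, consider the rotating graph
\[
\Gamma_t=\bigl\{\bigl(x,\;e^{i\pi t/2}\rho(x_3)\bigr) : x\in S^2\bigr\}\subset S^2\times S^2 .
\]
Its translate $\tau\Gamma_t$ is the graph of $e^{-i\pi t/2}\rho(-x_3)$.

Use $(x_1,x_2,z)$ as coordinates on the region where $x_3>0$ and $z\neq\infty$. Take closed round balls $B\subsetneq B'$ centered at the origin, so small that $\rho(x_3)=0$ and $|z|<\rho(0)$ on $B'$. Then
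\begin{equation}\label{ball}
\Gamma_t\cap B'=\{z=0\}\cap B'\qquad\text{and}\qquad\tau\Gamma_t\cap B'=\emptyset\qquad\text{for all }t.
\end{equation}
As $B'$ is disjoint from $\tau B'$, we may also regard these balls as lying in $Y$.

Fix $k\geq1$. Let $P$ be the connected sum of $k$ copies of $S^2\times S^2$, and let $A=S^2\times\{\pt\}$ and $G=\{\pt\}\times S^2$ in the first copy. Form
\[
X_k=Y\cs P,
\]
using the ball $B\subset Y$ and a ball in $P$ that meets $A$ in a standard disk and misses $G$. The cover $\widetilde X_k$ is $S^2\times S^2$ with one copy of $P$ summed on at $B$ and another at $\tau B$. By \eqref{ball}, we can join $\Gamma_t$ to the sphere $A$ in the first of these copies, along the fixed circle $\{z=0\}\cap\partial B$. This gives a smooth isotopy of spheres
\[
R_t=\Gamma_t\cs A\subset\widetilde X_k .
\]
Let $\cR\subset\widetilde X_k\times I$ be its track, and let $\Sigma_\pm\subset X_k$ be the projections of $R_{\pm1}$.

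\begin{lemma}\label{circle}
The spheres $\Sigma_\pm$ are smoothly embedded and homotopic, and $G$ is a dual of both. The tracks $\cR$ and $\tau\cR$ meet transversally in a single circle.
\end{lemma}

\begin{proof}
The two copies of $P$ are disjoint, so by \eqref{ball} the tracks meet exactly where the graphs $\Gamma_t$ and $\tau\Gamma_t$ do. This is at the zeros of the difference
\[
\delta(x,t)=\bigl(\rho(x_3)-\rho(-x_3)\bigr)\cos\tfrac{\pi t}2+i\bigl(\rho(x_3)+\rho(-x_3)\bigr)\sin\tfrac{\pi t}2 .
\]
The imaginary part vanishes only for $t=0$, and the real part then vanishes only for $x_3=0$. Along this circle $d\delta=2\rho'(0)\,dx_3+i\pi\rho(0)\,dt$ maps onto $\bc$, so the intersection is transverse.

In particular each of $R_{\pm1}$ is disjoint from its translate, so $\Sigma_\pm$ are embedded. Projecting $R_t$ gives a homotopy between them. Both coincide with $A$ in the summand $P$, so $G$ is a common dual.
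\end{proof}

The rotation of the $z$-sphere does not descend to $Y$, but its half turn does.

\begin{lemma}\label{equiv}
The spheres $\Sigma_\pm$ are equivalent, by a diffeomorphism that is the identity on the summand $P$.
\end{lemma}

\begin{proof}
The map $(x,z)\mapsto(x,-z)$ takes $\Gamma_{-1}$ to $\Gamma_1$. It commutes with $\tau$, so it induces an orientation preserving diffeomorphism of $Y$. On $B'\subset Y$, replace this by $(x_1,x_2,z)\mapsto(x_1,x_2,e^{i\alpha}z)$, where $\alpha$ is a smooth function of the radius equal to $\pi$ near $\partial B'$ and to $0$ near $B$. Nothing has changed on the disk $\{z=0\}\cap B'$. So by \eqref{ball}, extending over $P$ by the identity gives a diffeomorphism of $X_k$ that takes $\Sigma_-$ to $\Sigma_+$. It fixes the second summand of $H_2(X_k;\Z)=H_2(Y;\Z)\oplus H_2(P;\Z)$ and preserves the first, which is $\Z_2$ and has no non-trivial automorphism.
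\end{proof}

It remains to show that the circle in Lemma \ref{circle} cannot be removed.

\begin{theorem}\label{criterion}
Let $X$ be a smooth, closed, oriented $4$-manifold with $\pi_1(X)\cong\Z_2$, and let $S_\pm\subset X$ be smoothly embedded $2$-spheres with a common dual. Suppose that they have lifts $R_\pm\subset\widetilde X$ joined by a smooth concordance $\cR$ that meets $\tau\cR$ transversally in an odd number of circles. Then $S_-$ and $S_+$ are not topologically concordant.
\end{theorem}

\begin{proof}
Let $\gamma\subset X\times I$ be the projection of $\cR\cap\tau\cR$. A pair of circles exchanged by $\tau$ projects to a null-homotopic loop, and a circle preserved by $\tau$ double covers a loop generating $\pi_1(X)$. The number of circles of the second kind is odd, so
\begin{equation}\label{nonzero}
[\gamma]\neq0\quad\text{in }H_1(X\times I;\Z_2).
\end{equation}
Suppose there is a topological concordance from $S_-$ to $S_+$. Put $W=\widetilde X\times I$, and let $\cC\subset W$ be the lift that starts at $R_-$. Thus $\cC\cap\tau\cC=\emptyset$.

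The dual has two uses. First, one of its lifts meets $R_-$ once and misses $\tau R_-$. Hence $R_-$ is not homologous mod $2$ to $\tau R_-$, nor therefore to $\tau R_+$, and so $\cC$ ends at $R_+$. Second, the meridian of $R_\pm$ normally generates $\pi_1(\widetilde X-R_\pm)$ and bounds a disk in a lift of the dual. Hence both complements $\widetilde X-R_\pm$ are simply-connected.

By (a), $\cR$ is the transverse zero set of a smooth section $\sigma$ of a complex line bundle $L\to W$.

\smallskip
\noindent{\bf Claim:} {\it $L$ has a continuous section $s$ with zero set $\cC$ that is a positive multiple of $\sigma$ at each point of $\partial W$.}
\smallskip

Orient $\cC$ to agree with $\cR$ along $R_-$. The Poincar\'e duals of $[\cC]$ and $[\cR]$ then have the same restriction to $\widetilde X\times\{-1\}$, which is a deformation retract of $W$. So both equal $c_1(L)$, and by (b), $L$ is trivial over $W-\cC$. Fix a Hermitian metric on $L$ and a unit section $v$ over $W-\cC$. The two components $\widetilde X-R_\pm$ of $\partial W-\cC$ are simply-connected, so on them $\sigma=|\sigma|\,e^{ig}v$ for a continuous real function $g$. Extend $g$ continuously over $W-\cC$ by Tietze's theorem. Then $s=\operatorname{dist}(\,\cdot\,,\cC)\,e^{ig}v$, extended by zero over $\cC$, proves the claim.

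\smallskip
Now let $E\to X\times I$ be the \bit{direct image} of $L$, the real rank $4$ bundle whose fiber at the point covered by $p$ and $\tau p$ is $L_p\oplus L_{\tau p}$. A section $f$ of $L$ gives a section $\hat f=(f(p),f(\tau p))$ of $E$, which vanishes just where $f$ vanishes at both $p$ and $\tau p$. Therefore:
\begin{enumerate}
\item[(i)] $\hat\sigma$ vanishes transversally along $\gamma$, because $\cR$ is transverse to $\tau\cR$;
\item[(ii)] $\hat s$ vanishes nowhere, because $\cC\cap\tau\cC=\emptyset$;
\item[(iii)] the straight line homotopy from $\hat\sigma$ to $\hat s$ has no zeros on $X\times\partial I$, because on $\widetilde X\times\{\pm1\}$ a convex combination of $\sigma$ and $s$ vanishes only on $R_\pm$, which is disjoint from $\tau R_\pm$.
\end{enumerate}
Applying (c) to $X\times I$ gives $[\gamma]=0$, contrary to \eqref{nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem 1]
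The closed manifolds $X_k$ have fundamental group $\Z_2$, and are distinguished by $b_2(X_k)=2k$. By Lemmas \ref{circle} and \ref{equiv}, the spheres $\Sigma_\pm\subset X_k$ are homotopic, share a dual and are equivalent. By Lemma \ref{circle} and Theorem \ref{criterion}, they are not topologically concordant.

For examples with boundary, delete a small open ball from the summand $P$, away from $A\cup G$. This changes neither $\pi_1$ nor $H_2$. The homotopy avoids the ball, and the equivalence is the identity near it. A concordance in the smaller manifold would also be one in $X_k\times I$, so there is none.
\end{proof}

\begin{remark}
Closedness enters Theorem \ref{criterion} in the last step, where $X\times\partial I$ must be the whole boundary of $X\times I$. It takes the place of computing the indeterminacy of the Freedman--Quinn invariant, which by \cite[Lemma 4.2]{st} comes from $H_3(\widetilde X;\Z)$.
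\end{remark}

\appendix
\section{More on Schwartz's spheres}

Although Theorem 1 is now proved, we check that Theorem \ref{criterion} also applies to the original examples. The manifold $X_{p,q}$ of \cite{schwartz} is built from $V=S^1\times D^2\times[-1,1]$ with three $2$-handles. Two are attached along $\kappa\times\{\pm1\}$ with framings $p$ and $q$, where $\kappa=\{(\zeta^2,\zeta/2):\zeta\in S^1\}$ is the $(2,1)$ curve. The third is attached along a $0$-framed meridian of the $q$-framed curve. The sphere $\Sigma_n$ consists of the cores of the first two handles and the annulus that $\kappa$ sweeps out as it crosses $[-1,1]$ while turning $n$ times in the $S^1$ direction. The third handle provides a common dual. The double $\mathcal DX_{p,q}$ retracts to $X_{p,q}$ and is obtained from it by adding handles of index at least $2$, so both have fundamental group $\Z_2$.

\begin{theorem}[Schwartz]
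If $m$ is odd, then $\Sigma_n$ and $\Sigma_{n+2m}$ are not topologically concordant in $\mathcal DX_{p,q}\times I$, and hence not in $X_{p,q}\times I$.
\end{theorem}

\begin{proof}
We may assume $m>0$. Over $V$ the covering map is $(\zeta,w,u)\mapsto(\zeta^2,w,u)$, and $\tau$ changes the sign of $\zeta$. There one lift of $\Sigma_n$ is the graph $w=\frac12\zeta e^{\pi in\beta(u)}$, where $\beta\colon[-1,1]\to[0,1]$ is smooth, equals $0$ near $-1$ and $1$ near $1$, and has $\beta'>0$ wherever $0<\beta<1$. (Other sign conventions replace $n$ by $-n$ or $\zeta$ by $\bar\zeta$, which does not affect the argument.) The graphs
\[
w=\tfrac14\,\zeta e^{\pi in\beta(u)}\,a(u,t),\qquad a(u,t)=(1-t)+(1+t)e^{2\pi im\beta(u)},\qquad t\in I,
\]
are independent of $t$ near $u=\pm1$. Capped off by lifts of the two cores, they form an isotopy from a lift of $\Sigma_n$ to a lift of $\Sigma_{n+2m}$.

The caps are disjoint from their translates, and $\tau$ takes each graph to the graph of the negative function. So the track meets its translate exactly where $a=0$, that is, where $t=0$ and $2m\beta(u)$ is an odd integer. This gives $m$ circles. Along them $da=-2\,dt-2\pi im\beta'(u)\,du$ maps onto $\bc$, so the intersection is transverse and Theorem \ref{criterion} applies to $\mathcal DX_{p,q}$.
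\end{proof}

This replaces the linking number computations in both the bounded and the closed case of \cite[Theorems 2.6 and 2.7]{schwartz}.

\end{document}
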